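# Greedy is an (e + ln Q)-approximation for adaptive submodular cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the greedy policy for minimum-cost adaptive submodular cover has expected cost at most $e+\ln Q$ times the optimum. The best previous bound in terms of $Q$ was $4(1+\ln Q)$, and it was open whether the leading constant could be reduced to 1. Neither the coefficient 1 nor the additive constant $e$ can be lowered. In particular, for $Q=1$ the greedy ratio is exactly $e$, and any smaller constant ratio is NP-hard to achieve. For the $p$-th moment of the cost, we improve the ratio $(p+1)^{p+1}(1+\ln Q)^p$ to $(\ln Q+p+2.15)^p$, simultaneously for all $p\ge1$. For real-valued utilities, the corresponding bound on the $L_p$ norm is asymptotically exact in both parameters.

## 1. Introduction

### 1.1 The problem

We use the model of Al-Thani, Cui and Nagarajan [ACN]. There are $n$ items. Item $v$ has a cost $c_v>0$ and a random outcome $\Phi_v$ in a finite set. The outcomes may be correlated. We identify $\Phi$ with the set of all pairs $(v,\Phi_v)$.

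A *state* is a set $\psi$ of item–outcome pairs with $\Pr[\psi\subseteq\Phi]>0$. Conditioning on $\psi$ means conditioning on the event $\psi\subseteq\Phi$. A utility function $f$ maps states to $[0,Q]$, and
$$\Delta(v\mid\psi)=\mathbb E\big[f(\psi\cup\{(v,\Phi_v)\})-f(\psi)\;\big|\;\psi\big].$$
This is zero if $v$ already appears in $\psi$. The assumptions are:

* **Monotonicity:** $f(\psi)\le f(\psi')$ whenever $\psi\subseteq\psi'$.
* **Coverability:** $f(\Phi)=Q$ always.
* **Adaptive submodularity:** $\Delta(v\mid\psi)\ge\Delta(v\mid\psi')$ whenever $\psi\subseteq\psi'$.
* **Gap:** for some $0<\eta\le Q$, if $f(\psi)>Q-\eta$ then $f(\psi)=Q$.

Write $q=Q/\eta$. For integer-valued $f$ one can take $q=Q$.

A *policy* selects items one at a time, observing their outcomes, until the observed state has value $Q$. In state $\psi$, the *greedy policy* selects an item maximizing $\Delta(v\mid\psi)/c_v$, with ties broken by any fixed rule. It suffices to compare against deterministic policies, since randomized policies are mixtures of these.

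Throughout, $G$ is the random cost of greedy and $C$ is the random cost of an arbitrary policy $\sigma$. Write $\|X\|_p=(\mathbb E X^p)^{1/p}$. Let $\rho_p(q)$ be the supremum of $\|G\|_p/\|C\|_p$ over all instances with parameter $q$, all tie-breaking rules and all $\sigma$.

### 1.2 Previous results

The greedy ratio is at most $1+\ln q$ for deterministic items (Wolsey [W]) and for independent items (Hellerstein, Kletenik and Parthasarathy [HKP]). A ratio of $(1-\varepsilon)\ln q$ is NP-hard to achieve already for set cover (Dinur and Steurer [DS]).

Golovin and Krause [GK] introduced adaptive submodularity and claimed the ratio $1+\ln q$ in general. Nan and Saligrama [NS] found an error in that proof. Esfandiari, Karbasi and Mirrokni [EKM] proved a logarithmic bound that also depends on $n$ and on the costs.

The best known bounds in terms of $q$ alone are those of [ACN]:
$$\rho_1(q)\le4(1+\ln q),\qquad \rho_p(q)\le(p+1)^{1+1/p}(1+\ln q).$$
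That paper asks for the exact constant, and in particular whether a $\ln Q$ approximation is possible. Harris and Nagarajan [HN] showed that $\rho_1(1)\ge1.3$. So the bound $1+\ln q$ is false in general, as is the revised claim $(1+\ln q)^2$ of [GK].

### 1.3 New results

**Theorem 1.** On every instance, $\mathbb E G\le(e+\ln q)\,\mathbb E C$.

**Theorem 2.** On every instance and for every $p\ge1$,
$$\|G\|_p\le(\ln q+p+2.15)\,\|C\|_p .$$

Both bounds are strictly better than those of [ACN] for all parameter values. For Theorem 2, this follows from
$$(p+1)^{1+1/p}\ge p+1+(1+1/p)\ln(1+p)\ge p+1+2\ln2>p+2.15 .$$
For fixed $p$, the ratio of $p$-th moments becomes $(1+o(1))(\ln q)^p$. The factor $(p+1)^{p+1}$ disappears, and by [DS] the leading constant 1 is optimal for polynomial-time algorithms unless P = NP.

We also prove two lower bounds.

**Theorem 3.** We have $\rho_1(1)=e$. Moreover, unless P = NP, no deterministic polynomial-time policy achieves a constant ratio smaller than $e$ for the expected cost, even when $Q=\eta=1$.

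**Theorem 4.** Uniformly over $p\ge1$ and $q\ge2$,
$$\rho_p(q)=(1+o(1))(p+\ln q)\qquad\text{as }p+\ln q\to\infty .$$

**Method.** The analysis in [ACN] stops greedy at a given *time*. For Theorem 1 we stop it at a given *price* per unit of utility, and then run $\sigma$. Charging by prices goes back to Chvátal [Ch] and Wolsey [W]. Running $\sigma$ after a prefix of greedy is also standard [GK, HKP, ACN]. The new ingredient is a system of weights on the steps of $\sigma$, depending on its cost history, which reduces the analysis to a deterministic integral inequality.

For Theorem 2 we split greedy's progress into two parts. One has total at most $\ln q$ on every run. The other always has expected remaining total at most 1.

## 2. Prices and a comparison lemma

Rescale $f$ so that $\eta=1$ and $Q=q$. The *residual* $r(\psi)=q-f(\psi)$ lies in $\{0\}\cup[1,q]$. We may assume $r(\emptyset)>0$. The *price* of a state is
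$$s(\psi)=\min_v\frac{c_v}{\Delta(v\mid\psi)}\in(0,\infty].$$
By adaptive submodularity, $s(\psi)$ is nondecreasing as $\psi$ grows.

The price is infinite exactly when $r(\psi)=0$. Indeed, if all marginals vanish at $\psi$, they vanish at all its extensions. Selecting all remaining items then gains nothing, and coverability forces $r(\psi)=0$. The converse is immediate.

Let $\Psi_0\subseteq\dots\subseteq\Psi_n$ be the successive states of greedy, held constant after it terminates. Put $R_j=r(\Psi_j)$ and $S_j=s(\Psi_j)$. The greedy rule gives
$$G=\sum_{j:R_j>0}S_j\;\mathbb E[R_j-R_{j+1}\mid\Psi_j].\tag{1}$$

Since greedy is deterministic, $\Psi_j$ determines the earlier states. Also, if $\psi$ is a possible value of "the first greedy state with a given property", then this value occurs exactly on the event $\psi\subseteq\Phi$. We may therefore average statements conditioned on $\psi$ over such stopping states.

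Run $\sigma$ from the empty state on the same realization $\Phi$. Let $a_1,\dots,a_K$ be the costs of the items it selects, so that $C=a_1+\dots+a_K$. Let $P_k$ be its state after $k$ selections. Note that $P_{k-1}$ determines $a_1,\dots,a_k$.

**Lemma 5.** Fix a state $\psi$ and a finite number $0<s\le s(\psi)$. On the event $\psi\subseteq\Phi$, define
$$Z_k=r(\psi\cup P_k),\qquad N=\min\{k:Z_k=0\}\le K .$$
If each weight $w_k\ge0$ is a function of $P_{k-1}$, then
$$\mathbb E\Big[\sum_{k=1}^N w_k(Z_{k-1}-Z_k)\;\Big|\;\psi\Big]\le\mathbb E\Big[\sum_{k=1}^N\frac{w_ka_k}{s}\;\Big|\;\psi\Big].$$

*Proof.* Given $\psi$, the state $P_{k-1}$ determines whether $k\le N$. Fix a value $\chi$ of $P_{k-1}$ for which this holds, and let $v$ be the next item of $\sigma$. Conditioning on $\psi$ and on $P_{k-1}=\chi$ is the same as conditioning on $\psi\cup\chi$. So the conditional mean of $Z_{k-1}-Z_k$ is
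$$\Delta(v\mid\psi\cup\chi)\le\Delta(v\mid\psi)\le a_k/s .$$
Multiply by $w_k$, average over $\chi$, and sum over $k$. ∎

## 3. Expected cost: proof of Theorem 1

### 3.1 Integrating over prices

For $s>0$, let $\Psi(s)$ be the first greedy state whose price exceeds $s$. Prices are nondecreasing and $R_n=0$, so on every run
$$\sum_{j:R_j>0}S_j(R_j-R_{j+1})=\int_0^\infty\sum_{j<n:\,S_j>s}(R_j-R_{j+1})\,ds=\int_0^\infty r(\Psi(s))\,ds .$$
Taking expectations and using (1),
$$\mathbb E G=\int_0^\infty\mathbb E\,r(\Psi(s))\,ds.\tag{2}$$

### 3.2 A deterministic inequality

Given positive numbers $a_1,\dots,a_K$, set $F_0\equiv1$ and
$$F_k(s)=\prod_{i=1}^k\Big(1-\frac{a_i}{s}\Big)^{-1}\qquad\text{for }s>\max_{i\le k}a_i .$$
For $k\ge1$, the function $F_k$ decreases strictly from $\infty$ to $1$. Let $u_k$ be the unique solution of $F_k(u_k)=e$, and put $u_0=0$. Since $F_{k-1}(u_k)<e$, we have $u_0<u_1<\dots<u_K$.

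**Lemma 6.** For each $k\ge1$, $\displaystyle\int_{u_{k-1}}^{u_k}F_{k-1}(s)\,ds\le e\,a_k$.

*Proof.* Write $F=F_{k-1}$. Since $x/(1-x)\ge-\ln(1-x)$ on $[0,1)$,
$$-\frac{sF'(s)}{F(s)}=\sum_{i<k}\frac{a_i/s}{1-a_i/s}\ge\ln F(s).$$
Hence
$$\frac{d}{ds}\big[s(e-F(s))\big]=e-F-sF'\ge e-F+F\ln F\ge F .$$
The last step holds because $e-2x+x\ln x$ has minimum value $0$, attained at $x=e$.

The function $s(e-F(s))$ vanishes at $u_{k-1}$, including when $k=1$. At $u_k$ it equals $ea_k$, because $F(u_k)=e(1-a_k/u_k)$. Integrating proves the lemma. ∎

### 3.3 Bounding the residual at a given price

Apply these definitions to the random cost sequence of $\sigma$. Both $F_k$ and $u_k$ are determined by $P_{k-1}$. Let $i(s)=\max\{k\le K:u_k\le s\}$, and define the nonnegative random function
$$h(s)=\big(F_{i(s)}(s)-1\big)\mathbf 1[s<u_K]+\sum_{k=1}^K\frac{a_k}{s}\,\mathbf 1[s<u_k\le qs]+q\,\mathbf 1[qs<u_K].$$
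It depends only on the run of $\sigma$.

**Lemma 7.** If $s(\psi)\ge s>0$, then $r(\psi)\le\mathbb E[h(s)\mid\psi]$.

*Proof.* Assume $r(\psi)>0$, so that $N\ge1$. Use Lemma 5 with
$$w_k=\begin{cases}F_k(s)&\text{if }u_k\le s,\\ 1&\text{if }s<u_k\le qs,\\ 0&\text{if }u_k>qs.\end{cases}$$
Since $r(\psi)=\sum_{k\le N}(Z_{k-1}-Z_k)$, the lemma gives $r(\psi)\le\mathbb E[X_1+X_2\mid\psi]$, where
$$X_1=\sum_{k=1}^N\frac{w_ka_k}{s},\qquad X_2=\sum_{k=1}^N(1-w_k)(Z_{k-1}-Z_k).$$
We show that $X_1+X_2\le h(s)$ on every realization. Put $i=i(s)$. For $1\le k\le i$ we have $w_k\ge1$ and
$$w_ka_k/s=F_k(s)-F_{k-1}(s).\tag{3}$$

*Case $N\le i$.* By (3), $X_1=F_N(s)-1$. Every term of $X_2$ is nonpositive. The gap assumption gives $Z_{N-1}-Z_N\ge1$, so the last term of $X_2$ is at most $1-F_N(s)$. Thus $X_1+X_2\le0\le h(s)$.

*Case $N>i$.* Now $i<K$, so $s<u_K$. By (3), the terms of $X_1$ with $k\le i$ add up to the first term of $h(s)$. The other terms of $X_1$ add up to at most the second term of $h(s)$. A term of $X_2$ can be positive only if $w_k=0$, which requires $qs<u_K$. Such terms total at most $Z_0\le q$, so $X_2$ is at most the third term of $h(s)$. ∎

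### 3.4 Conclusion

By (2) and Lemma 7, $\mathbb E G\le\mathbb E\int_0^\infty h(s)\,ds$. Integrate the three terms of $h$ separately and apply Lemma 6. On every realization,
$$\begin{aligned}\int_0^\infty h(s)\,ds&=\Big(\sum_{k=1}^K\int_{u_{k-1}}^{u_k}F_{k-1}(s)\,ds-u_K\Big)+\sum_{k=1}^Ka_k\int_{u_k/q}^{u_k}\frac{ds}{s}+u_K\\&\le eC+C\ln q .\end{aligned}$$
This proves Theorem 1. ∎

## 4. Higher moments: proof of Theorem 2

The case $p=1$ follows from Theorem 1, so let $p>1$. In this section $j$ ranges over $0,\dots,n-1$. When $R_j>0$, define
$$y_j=S_jR_j,\qquad\lambda_j=\frac{\mathbb E[R_j-R_{j+1}\mid\Psi_j]}{R_j}.$$
When $R_j=0$, set $y_j=\lambda_j=0$. Equation (1) becomes $G=\sum_jy_j\lambda_j$.

For $u>0$, apply Lemma 5 at an uncovered state $\psi=\Psi_j$, with $s=S_j$ and $w_k=\mathbf 1[a_1+\dots+a_k\le u]$. If $C\le u$, the sum on the left of that lemma equals $R_j$; otherwise it is nonnegative. Also $\sum_kw_ka_k\le\min(C,u)$. Therefore
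$$y_j\Pr[C\le u\mid\Psi_j]\le\mathbb E[\min(C,u)\mid\Psi_j].\tag{4}$$
This also holds trivially at covered states. Taking $u$ large gives
$$y_j\le\mathbb E[C\mid\Psi_j].\tag{5}$$

### 4.1 Splitting the progress

**Lemma 8.** One can write $\lambda_j=b_j+d_j$, where $b_j,d_j\ge0$ are functions of $\Psi_j$, so that
$$\sum_jb_j\le\ln q\quad\text{always},\qquad\mathbb E\Big[\sum_{j\ge i}d_j\;\Big|\;\Psi_i\Big]\le1\quad\text{for every }i .$$

*Proof.* Let $B_j=\sum_{i<j}b_i$. Define recursively
$$b_j=\min\{\lambda_j,\ \ln(q/R_j)-B_j\}$$
if $R_j>0$, and $b_j=0$ otherwise. Put $d_j=\lambda_j-b_j\ge0$.

The definition gives $R_je^{B_{j+1}}\le q$. Since residuals are nonincreasing and $R_0\le q$, we also have $R_je^{B_j}\le q$, and so $b_j\ge0$. Whenever $b_j>0$ we have $R_j\ge1$, and thus $B_{j+1}\le\ln q$. This proves the first claim.

Let $V_j=R_je^{B_j}/q\in[0,1]$. If $d_j>0$, then $V_je^{b_j}=1$. Together with $e^b(1-b)\le1$, this gives
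$$\mathbb E[V_{j+1}\mid\Psi_j]=V_je^{b_j}(1-b_j-d_j)\le V_j-d_j .$$
Summing over $j\ge i$ yields $\mathbb E[\sum_{j\ge i}d_j\mid\Psi_i]\le V_i\le1$. ∎

### 4.2 A maximal inequality

Doob's inequality and (5) bound $\|\max_jy_j\|_p$ by $\frac p{p-1}\|C\|_p$, which diverges as $p\to1$. The truncation in (4) removes the divergence.

**Lemma 9.** Let $Y=\max_jy_j$. Then $p\|Y\|_p\le(p+2.15)\|C\|_p$.

*Proof.* For $t>0$, apply (4) with $u=pt$ at the first greedy state with $y_j>t$, if there is one. Averaging gives
$$t\Pr[Y>t,\ C\le pt]\le\mathbb E\big[\min(C,pt)\mathbf 1[Y>t]\big].$$
Let $W=\max(Y,C/p)$. Replacing $Y$ by $W$ leaves the left side unchanged and does not decrease the right side. Make this replacement, multiply by $pt^{p-2}$, and integrate over $t>0$:
$$\mathbb E\big[W^p-(C/p)^p\big]\le\mathbb E\Big[p(C/p)^p+\frac p{p-1}\,C\big(W^{p-1}-(C/p)^{p-1}\big)\Big].$$
This rearranges to
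$$(p-1)\,\mathbb E W^p\le p\,\mathbb E[CW^{p-1}]-p^{-p}\,\mathbb E C^p .$$
Put $\beta=p-1$ and $z=p\|W\|_p/\|C\|_p\ge1$. Hölder's inequality gives $\beta z^p\le p^2z^{p-1}-1$, that is,
$$\beta z+z^{-\beta}\le(1+\beta)^2.\tag{6}$$

The left side of (6) is strictly increasing for $z\ge1$. So it suffices to prove the reverse inequality at $z_0=p+2.15=\beta+3.15$. That inequality reads $z_0^{-\beta}\ge1-1.15\beta$.

It is trivial if $1.15\beta\ge1$. Otherwise, since $\ln3.15<1.15$,
$$\beta\ln z_0\le\beta\Big(1.15+\frac{\beta}{3.15}\Big)\le1.15\beta+\frac{(1.15\beta)^2}{2}\le-\ln(1-1.15\beta).$$
Hence $z\le z_0$, and the lemma follows from $Y\le W$. ∎

### 4.3 Conclusion

Write $G=A+D$, where $A=\sum_jy_jb_j$ and $D=\sum_jy_jd_j$.

By (5) and Jensen's inequality, $y_j^p\le\mathbb E[C^p\mid\Psi_j]$. Using Hölder's inequality, Lemma 8, and the fact that $b_j$ is a function of $\Psi_j$,
$$\mathbb E A^p\le(\ln q)^{p-1}\,\mathbb E\sum_jb_jy_j^p\le(\ln q)^{p-1}\,\mathbb E\Big[C^p\sum_jb_j\Big]\le(\ln q)^p\,\mathbb E C^p.\tag{7}$$

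For $D$ we use the summation-by-parts argument of Garsia's lemma [Ga]. Let
$$D_j=\sum_{i\le j}y_id_i,\qquad M_j=D_j^{p-1}\max_{i\le j}y_i,\qquad D_{-1}=M_{-1}=0 .$$
The sequence $M_j$ is nondecreasing, and $M_j$ is a function of $\Psi_j$. By convexity, $D_j^p-D_{j-1}^p\le pM_jd_j$. Hence
$$D^p\le p\sum_jM_jd_j=p\sum_i(M_i-M_{i-1})\sum_{j\ge i}d_j .$$
Take expectations, conditioning the $i$-th term on $\Psi_i$. Lemma 8 gives
$$\mathbb E D^p\le p\,\mathbb E[D^{p-1}Y]\le p\|D\|_p^{p-1}\|Y\|_p .$$
By Lemma 9, $\|D\|_p\le(p+2.15)\|C\|_p$. Together with (7) and Minkowski's inequality, this proves Theorem 2. ∎

## 5. The constant e: proof of Theorem 3

We use a weighted form of a class of instances from [HN], which we call *search instances*. There is a finite set of points, each with a mass $\mu(z)>0$. Point $z$ is marked with probability $1-e^{-\mu(z)}$, independently of the others.

An ordinary item is a set of points. Its outcome is 1 if it contains a marked point, and 0 otherwise. There is also a *fallback* item, whose outcome is always 1. The utility is 1 once an outcome 1 has been seen, and 0 before that.

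If items with union $J$ have failed, an ordinary item $v$ has marginal $1-e^{-\mu(v\setminus J)}$, which is nonincreasing in $J$. The fallback has marginal 1. After a success all marginals are 0. So every search instance satisfies our assumptions with $Q=\eta=1$. A policy is just a sequence of items, followed until the first success.

Let $H_j$ be the $j$-th harmonic number, with $H_0=0$, and let $T_m=\sum_{j=1}^me^{-H_j}$. We have $e^{-H_j}\le1/(j+1)$. Also $T_m\to\infty$, because $H_j\le1+\ln j$.

### 5.1 A tight instance for greedy

Take the points $(i,j)$ with $1\le j\le m$ and $0\le i\le j$. Give $(i,j)$ mass $1/(j(j+1))$. The ordinary items are the rows (fixed $j$) and the columns (fixed $i$), each of cost 1. The fallback costs $m+1$.

Row $j$ has mass $1/j$. After rows $1,\dots,j-1$ fail, every column has remaining mass at most $1/j-1/(m+1)$. Moreover $1-e^{-1/j}>1/(j+1)\ge1/(m+1)$, so row $j$ also beats the fallback. Thus greedy selects rows $1,\dots,m$ in order, and
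$$\mathbb E G\ge\sum_{j=0}^{m-1}e^{-H_j}\ge T_m .$$

Let $\sigma$ select columns $0,\dots,m$ and then the fallback. Columns $0,\dots,j$ have total mass $1+H_j-\frac{j+1}{m+1}$. Using $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E C=1+\sum_{j=0}^{m-1}e^{-1-H_j+\frac{j+1}{m+1}}+(m+1)e^{-H_m}\le1+\frac{T_m+3}{e}+1 .$$
Letting $m\to\infty$ gives $\rho_1(1)\ge e$. Theorem 1 gives equality.

### 5.2 Hardness

We use the following form of Feige's theorem [F], given by Feige, Lovász and Tetali [FLT].

> For all constants $A,\varepsilon>0$, given a family of subsets of a finite set $U$ and an integer $k$, it is NP-hard to distinguish the following cases.
>
> **Yes:** some $k$ of the sets cover $U$.
>
> **No:** for every $\ell\le Ak$, any $\ell$ of the sets cover at most a fraction $1-(1-1/k)^\ell+\varepsilon$ of $U$.

Instances with bounded $k$ can be decided by enumeration, so we may assume that $k$ exceeds any given constant. Fix $m$. By taking $A$ and $k$ large and $\varepsilon$ small, we may assume that in the No case any $xk$ sets cover at most a fraction $1-e^{-x}+1/m$, for every $x\ge0$.

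As in the reduction of [FLT] for min-sum set cover, we combine differently weighted copies of the set system. Take $m$ disjoint copies, and spread mass $1/i$ uniformly over the points of copy $i$. Each set in each copy is an item of cost $1/k$. The fallback costs $m$.

**Yes case.** Cover copies $1,\dots,m$ in order, at cost 1 each, and then use the fallback. The expected cost is at most
$$\sum_{j=0}^{m-1}e^{-H_j}+me^{-H_m}\le T_m+2 .$$

**No case.** Fix $j\in\{1,\dots,m\}$. Consider ordinary items of total cost at most $j$, of which $x_i$ is spent in copy $i$. For all $x\ge0$, elementary maximization gives
$$\frac{1-e^{-x}}{i}-\frac xj\le\begin{cases}\dfrac1i-\dfrac1j-\dfrac{\ln(j/i)}{j}&\text{if }i\le j,\\[6pt]0&\text{if }i>j.\end{cases}$$
Let $\gamma_j=\frac1j\ln(j^j/j!)$, which tends to 1 by Stirling's formula. Summing over $i$ and using $\sum_ix_i\le j$, the mass covered is at most
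$$\sum_{i=1}^m\frac{1-e^{-x_i}+1/m}{i}\le H_j-\gamma_j+\frac{H_m}{m}.$$
A prefix of a policy with cost below $m$ does not contain the fallback. So every policy satisfies $\Pr[C>t]\ge e^{-H_j+\gamma_j-H_m/m}$ for $t\in[j-1,j)$. Hence, as $m\to\infty$,
$$\mathbb E C\ge e^{-H_m/m}\sum_{j=1}^me^{\gamma_j}e^{-H_j}=(e-o(1))\,T_m .$$

The ratio between the two cases tends to $e$. Rounding the marking probabilities to polynomially many bits changes the expected cost of every policy by less than 1, so it does not affect this limit.

Finally, the expected cost of a polynomial-time policy can be computed by simulating it along its all-failure path. For a large constant $m$, a policy with constant ratio below $e$ would therefore distinguish the two cases. ∎

## 6. Tightness for all moments: proof of Theorem 4

The upper bound is Theorem 2. For the lower bound we use outcomes in $[0,1]$ and the residual
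$$r(\psi)=q\prod_{(v,\omega)\in\psi}(1-\omega),\qquad f=q-r .$$
This $f$ is monotone, and $\Delta(v\mid\psi)=r(\psi)\,\mathbb E[\Phi_v\mid\psi]$ for every unselected item $v$. We break ties adversarially. An arbitrarily small change in the costs would force the same choices.

### 6.1 Bounded p

We recall a standard deterministic example. Take $N$ items whose cost and outcome both equal $1-q^{-1/N}$, and one item whose cost and outcome both equal 1. The assumptions hold with $\eta=1$, and the optimum is 1. All unselected items are always tied, so greedy may pay $N(1-q^{-1/N})+1$. Letting $N\to\infty$ gives
$$\rho_p(q)\ge1+\ln q.\tag{8}$$

### 6.2 Large p

**Parameters.** Fix $0<\varepsilon<1/5$ and put $\theta=1+\varepsilon$. Let $m$ be the least integer with $\theta^{-m}\le\varepsilon$, and put $\delta=\varepsilon\theta^{-m}/2$. Let $B$ and $N$ be the largest integers satisfying
$$\theta^{-p}(1-\varepsilon)^{-B}\le\delta,\qquad q(1-\varepsilon)^{N+1}\ge1 .$$
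Then $N\ge0$ because $q\ge2$. We take $p$ large enough, in terms of $\varepsilon$, that $B\ge0$.

**The instance.** A hidden level $I\in\{0,\dots,m\}$ has $\Pr[I=i]$ proportional to $\theta^{-ip}$. Given $I$, the following items have independent outcomes.

| Item | Number | Cost | Outcome |
|---|---|---|---|
| test of level $j$, $0\le j\le m$ | one per level | $\theta^j$ | $\mathbf 1[I\le j]$ |
| weak test of level $j$, $0\le j<m$ | $B$ per level | $\varepsilon\theta^j$ | $\mathbf 1[I\le j]\cdot\mathrm{Bernoulli}(\varepsilon)$ |
| filler | $N$ | $\varepsilon\theta^m$ | $\varepsilon$ |
| hint | one | $\varepsilon$ | $\varepsilon\theta^{-I}/2$ |

The hint reveals $I$, and its outcome lies in $[\delta,\varepsilon/2]$. The test of level $m$ ensures coverability. Every nonzero residual is at least $q(1-\varepsilon)^{N+1}\ge1$, so the gap assumption holds with $\eta=1$.

**The posterior is concentrated.** Let $\psi$ be an uncovered state without the hint, and let $\ell$ be the least value of $I$ consistent with $\psi$. If $n_i\le B$ weak tests of level $i$ have failed, then for $\ell\le i<m$,
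$$\frac{\Pr[I=i+1\mid\psi]}{\Pr[I=i\mid\psi]}=\theta^{-p}(1-\varepsilon)^{-n_i}\le\delta .$$
Summing a geometric series gives
$$\Pr[I=\ell\mid\psi]\ge1-\delta.\tag{9}$$

**Adaptive submodularity.** Let $\psi\subseteq\psi'$ with $\psi'$ uncovered, and let $v$ be absent from $\psi'$. (In all other cases $\Delta(v\mid\psi')=0$.) The function $g_v(i)=\mathbb E[\Phi_v\mid I=i]$ is nonincreasing, and $\Delta(v\mid\psi)=r(\psi)\,\mathbb E[g_v(I)\mid\psi]$. There are three cases.

1. *Both states contain the hint.* Then $I$ is known in both, and $r(\psi')\le r(\psi)$ suffices.

2. *Neither contains the hint.* The extra observations in $\psi'$ are failed tests, failed weak tests and fillers. Their likelihood is a nondecreasing function of $I$. A nonincreasing and a nondecreasing function of $I$ have nonpositive covariance. So $\mathbb E[g_v(I)\mid\psi']\le\mathbb E[g_v(I)\mid\psi]$, which suffices.

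3. *Only $\psi'$ contains the hint.* Then $r(\psi')\le(1-\delta)r(\psi)$. With $\ell$ defined from $\psi$, inequality (9) gives
$$\Delta(v\mid\psi')\le(1-\delta)\,r(\psi)\,g_v(\ell)\le\Delta(v\mid\psi).$$

**The cost of greedy.** In an uncovered state without the hint, the quantity $\Delta(v\mid\psi)/(r(\psi)c_v)$ for an unselected item is:

* $\theta^{-j}\Pr[I\le j\mid\psi]$ for a test or weak test of level $j$;
* $\theta^{-m}$ for a filler;
* at most $\theta^{-\ell}/2$ for the hint.

We have $1-\delta>1/\theta>1/2$. By (9), when $\ell<m$ the maximizers are exactly the remaining items of level $\ell$. Let greedy take the weak tests first. When $\ell=m$, the maximizers are the fillers and the last test. Let greedy take the fillers first.

On the event $I=m$, greedy then selects every item except the hint. Its cost on this event is
$$B\varepsilon\sum_{j<m}\theta^j+(N\varepsilon+1)\theta^m=B(\theta^m-1)+(N\varepsilon+1)\theta^m\ge\theta^m\big((1-\varepsilon)B+N\varepsilon+1\big).$$

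**A better policy.** Select the hint, and then the test of level $I$. This costs $\varepsilon+\theta^I\le\theta^{I+1}$. Since $\Pr[I=i]\,\theta^{ip}$ does not depend on $i$,
$$\mathbb E C^p\le(m+1)\Pr[I=m]\,\theta^{(m+1)p}.$$
Consequently
$$\rho_p(q)\ge\frac{(1-\varepsilon)B+N\varepsilon+1}{\theta\,(m+1)^{1/p}}.$$

Use $\ln\theta\ge\varepsilon(1-\varepsilon)$ and $-\ln(1-\varepsilon)\le\varepsilon/(1-\varepsilon)$. The definitions of $B$ and $N$ then give
$$B\ge(1-\varepsilon)^2p-O_\varepsilon(1),\qquad N\varepsilon+1\ge(1-\varepsilon)\ln q .$$
Since $1/\theta\ge1-\varepsilon$,
$$\rho_p(q)\ge\frac{(1-\varepsilon)^4(p+\ln q)-O_\varepsilon(1)}{(m+1)^{1/p}} .$$
Here $m$ and the implied constant depend only on $\varepsilon$. So there is $p_0(\varepsilon)$ such that
$$\rho_p(q)\ge(1-5\varepsilon)(p+\ln q)\qquad\text{for all }p\ge p_0(\varepsilon),\ q\ge2 .$$
For $p<p_0(\varepsilon)$, the same inequality follows from (8) once $p+\ln q$ is large enough. As $\varepsilon$ was arbitrary, Theorem 4 follows. ∎

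## 7. Remarks

**Approximate greedy choices.** The proofs of Theorems 1 and 2 use the greedy rule only through (1). Suppose a policy always selects an item whose benefit-to-cost ratio is within a factor $\alpha$ of the best. Its cost is at most $\alpha$ times the right side of (1). Both theorems therefore hold for it with an extra factor $\alpha$.

**What remains open.** For $q>1$ our results give
$$\max\{e,\ 1+\ln q\}\le\rho_1(q)\le e+\ln q .$$
We do not determine the exact value within this interval, whose length is at most $e-1$. We also do not address the variant in [ACN] that minimizes a sum of cover times of several functions.
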